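\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[A short proof for induced $C_4$-free subgraphs]{A short proof for induced $C_4$-free subgraphs with large average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Du, Gir\~ao, Hunter, McCarty and Scott that, in a graph with no $K_{s,s}$ subgraph, average degree $k^{O(s^3)}$ forces an induced $C_4$-free subgraph of average degree at least $k$. The proof needs neither F\"uredi's theorem on set systems nor a passage to an almost-regular subgraph.

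It also improves the bound to $(ks)^{O(s)}$. Up to the constant in the exponent, this is best possible when $s=k$, and when $s$ is fixed and $k$ is large.
\end{abstract}
\maketitle

\section{Introduction}

Thomassen~\cite{Thomassen} conjectured in 1983 that a graph of large enough average degree always has a subgraph in which both the girth and the average degree are large. K\"uhn and Osthus~\cite{KO} proved this for girth six, where the task is to find a $C_4$-free subgraph of average degree at least $k$. (Throughout, \emph{$H$-free} means having no copy of $H$, induced or not.) Dellamonica, Koubek, Martin and R\"odl~\cite{DKMR} found a second proof, based on a theorem of F\"uredi~\cite{Furedi} about set systems. Later Montgomery, Pokrovskiy and Sudakov~\cite{MPS} showed that average degree $k^{O(k^2)}$ is enough.

If the subgraph is to be \emph{induced}, then complete bipartite graphs are an obstruction. McCarty~\cite{McCarty} proved that they are the only obstruction among bipartite graphs, and a result of Kwan, Letzter, Sudakov and Tran~\cite{KLST} extends this to all graphs. The first explicit bound was the following.

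\begin{theorem}[Du, Gir\~ao, Hunter, McCarty and Scott~\cite{DGHMS}]\label{thm:old}
For some absolute constant $C$ and all positive integers $s$ and $k$, if $G$ is $K_{s,s}$-free and $d(G)\ge k^{Cs^3}$, then some $C_4$-free induced subgraph of $G$ has average degree at least $k$.
\end{theorem}

Subsequent work has concentrated on fixed $k$ and large $s$. In that range Gir\~ao and Hunter~\cite{GH} obtained the bound $s^{O(k^4)}$, and Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST1} improved it to $s^{O(k^2)}$; see also~\cite{HMST2}. These bounds do not give Theorem~\ref{thm:old}, which is polynomial in $k$ for each $s$.

The purpose of this note is to prove Theorem~\ref{thm:old} by a short argument that relies on no earlier results. The argument gives a better bound as well.

\begin{theorem}\label{thm:main}
Let $s,k\ge 2$ be integers. If $G$ is $K_{s,s}$-free and $d(G)\ge(80ks)^{20s}$, then some $C_4$-free induced subgraph of $G$ has average degree at least $k$.
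\end{theorem}

For $s,k\ge2$ we have $80ks\le k^{8+s}\le k^{5s}$, so $(80ks)^{20s}\le k^{100s^2}\le k^{50s^3}$. Theorem~\ref{thm:old} is vacuous for $s=1$, and for $k=1$ a single edge is the required subgraph. Hence Theorem~\ref{thm:main} implies Theorem~\ref{thm:old} in full, with $C=50$.

The new bound is strong enough to contain the theorem of~\cite{MPS}, where Theorem~\ref{thm:old} yields only $k^{O(k^6)}$. Indeed, $K_{4k^2,4k^2}$ has a $C_4$-free subgraph of average degree at least $k$ (see~\cite[Section~2]{MPS}), so one may apply Theorem~\ref{thm:main} with $s=4k^2$.

It also comes close to the known lower bounds. Let $f_{\Ind}(s,k)$ be the smallest integer that can replace $(80ks)^{20s}$ in Theorem~\ref{thm:main}. It is shown in~\cite[Theorem~1.3]{DGHMS} that $f_{\Ind}(k,k)\ge k^{ck}$ for an absolute constant $c>0$, and that $f_{\Ind}(s,k)\ge k^{(1/2-o(1))s-1}$ for fixed $s$ as $k\to\infty$. This gives the following.

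\begin{corollary}
We have $f_{\Ind}(k,k)=k^{\Theta(k)}$. For each fixed $s\ge 3$, as $k\to\infty$,
\[k^{(1/2-o(1))s-1}\le f_{\Ind}(s,k)\le k^{(20+o(1))s}.\]
\end{corollary}

\subsection{Comparison with earlier proofs}
As in~\cite{MPS,DGHMS}, we treat separately the edges that run into a tiny set of vertices (the \emph{lopsided} case) and the remaining edges. There is one simplification in each part.

In the lopsided case, the proof in~\cite{DGHMS} first extracts an induced bipartite subgraph that is regular on one side. It then applies a quantitative form of F\"uredi's theorem, followed by a Ramsey-type lemma for hypergraphs. We replace these three steps by the choice of a maximal family of independent $k$-sets, no two of which share a pair (Lemma~\ref{lem:cover}), and a brief induction (Proposition~\ref{prop:lopsided}). The induction builds a $K_{s,s}$ by repeatedly moving into a neighbourhood. This idea is due to K\"uhn and Osthus~\cite{KO}, and the form we use is closest to~\cite{DKMR,McCarty}, where F\"uredi's theorem drives each step. The sampling inside Lemma~\ref{lem:cover} follows~\cite[Lemma~3.5]{DGHMS}. A statement of the same type as that lemma, with a sparse hypergraph obtained by linear programming duality, appears in recent work of Tomon~\cite{Tomon}.

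For the remaining edges, the proof in~\cite{DGHMS} finds an almost-regular induced subgraph, using two dyadic decompositions, several rounds of cleaning and a lemma of Janzer and Sudakov~\cite{JS}. It then samples vertices and destroys the short cycles, as in~\cite{McCarty} (where the cycle count is credited to Verstra\"ete). We keep this last step, but allow unequal sampling probabilities (Lemma~\ref{lem:deletion}). Suitable probabilities can be read off from one nested sequence of vertex sets, so no regularisation is needed. Dyadic pigeonholing, with the larger side sampled at a lower rate, is already present in~\cite{MPS}.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:lemmas} contains three lemmas. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} has two closing remarks.

\section{Notation}\label{sec:notation}

Graphs are finite and simple. The numbers of vertices and edges of $G$ are $|G|$ and $e(G)$, and its average degree is $d(G)$. A vertex $v$ has neighbourhood $N(v)$ and degree $d_G(v)$. For a real number $D\ge1$, a graph is \emph{$D$-degenerate} if its vertices can be ordered so that each has at most $D$ later neighbours. Such a graph can be properly coloured with at most $D+1\le 2D$ colours.

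For vertex sets $X$ and $Y$, not necessarily disjoint, $e(X,Y)$ is the number of ordered pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. Given weights $w\colon V(G)\to[0,1]$, we put
\[w(X)=\sum_{x\in X}w(x)\qquad\text{and}\qquad e_w(X,Y)=\sum_{y\in Y}w(y)\,w(N(y)\cap X).\]
The indicator function of $X$ is $\mathbf 1_X$, and logarithms are to base $2$.

\section{Preliminary lemmas}\label{sec:lemmas}

We start with the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} in a weighted form. The usual double count proves it.

\begin{lemma}\label{lem:kst}
Let $s\ge2$, $K\ge1$ and $0<q\le1$. Let $G$ be $K_{s,s}$-free, with weights $w\colon V(G)\to[0,q]$. If $w(X),w(Y)\le K$, then $e_w(X,Y)\le4q^{1/s}K^2$.
\end{lemma}

\begin{proof}
Expanding the power gives
\[\sum_{y\in Y}w(y)\,w(N(y)\cap X)^s=\sum_{x_1,\dots,x_s\in X}w(x_1)\cdots w(x_s)\,w\Big(Y\cap\bigcap_{i=1}^sN(x_i)\Big).\]
Any $s$ distinct vertices have fewer than $s$ common neighbours, so the tuples with distinct entries contribute at most $K^s(s-1)q$. The tuples with a repeated entry contribute at most $\binom s2qK^{s-1}\cdot K$. The sum is therefore at most $s^2qK^s$, and H\"older's inequality gives
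\[e_w(X,Y)\le w(Y)^{1-1/s}(s^2qK^s)^{1/s}\le4q^{1/s}K^2.\qedhere\]
\end{proof}

The next lemma says which sampling probabilities lead to the subgraph we want.

\begin{lemma}\label{lem:deletion}
Let $s,k\ge2$ and $K\ge4$. Let $G$ be a $K_{s,s}$-free graph on a vertex set $V$, with weights $w\colon V\to[0,K^{-4s}]$. Suppose that $w(N(v))\le K$ whenever $w(v)>0$, and that
\[e_w(V,V)\ge2k\,w(V)>0.\]
Then $G$ has an induced $C_4$-free subgraph of average degree at least $k$.
\end{lemma}

\begin{proof}
Discard the vertices of weight zero, and let $W=e_w(V,V)$. Choose $U\subset V$ by including each vertex $v$ independently with probability $w(v)$. Then $\E|U|=w(V)$ and $\E[2e(G[U])]=W$.

A $4$-cycle arises in eight ways from an ordered pair $(u,v)$ of adjacent vertices together with an edge from $N(u)$ to $N(v)$. By Lemma~\ref{lem:kst}, we always have $e_w(N(u),N(v))\le4K^{-2}$. So the expected number of $4$-cycles in $G[U]$ is at most $W/(2K^2)$.

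Mark in advance one vertex of each $4$-cycle of $G$. Obtain $H$ from $G[U]$ by deleting the marked vertex of every $4$-cycle that lies in $U$. Then $H$ is induced and $C_4$-free. Conditional on a given $4$-cycle lying in $U$, its marked vertex has expected degree at most $K+3$ in $G[U]$. As $K\ge4$, we get
\[\E[2e(H)]\ge W-2(K+3)\frac{W}{2K^2}>\frac W2\ge k\,w(V)\ge k\,\E|H|.\]
Thus $2e(H)>k|H|$ for some outcome.
\end{proof}

Our last lemma is the key to the lopsided case. Its bound on $e(F)$ does not depend on the size of $A$, and neither $A$ nor $B$ has to be independent.

\begin{lemma}\label{lem:cover}
Let $k\ge2$ and $D\ge2k+2$. Let $G$ be a $D$-degenerate graph with no induced $C_4$-free subgraph of average degree at least $k$. Let $A,B\subset V(G)$ be disjoint, with $d_G(a)\le D$ for all $a\in A$. Then there is a graph $F$ on $B$, with $2e(F)\le D^{4k}|B|$, such that any $k$ vertices of $B$ with a common neighbour in $A$ span an edge of $F$.
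\end{lemma}

\begin{proof}
We may assume that $B$ is non-empty. Consider the independent $k$-subsets of $B$ that have a common neighbour in $A$. Let $\II$ be a maximal family of them in which any two members share at most one vertex. For each $I\in\II$, fix a common neighbour $a_I\in A$; these need not be distinct.

Form $F$ from $G[B]$ by turning each $I\in\II$ into a clique. A $k$-subset of $B$ with a common neighbour in $A$ either spans an edge of $G$ or, by maximality, has at least two vertices in some member of $\II$. In both cases it spans an edge of $F$. It remains to bound $|\II|$.

Order $V(G)$ so that each vertex has at most $D$ later neighbours. Choose $R\subset B$ by including each vertex independently with probability $D^{-2}$. Let $B'$ be the set of vertices in $R$ with no later neighbour in $R$; this is an independent set. For $I\in\II$, let $X_I$ consist of the neighbours of $a_I$ and the later neighbours of the vertices in $I$. Then $I\subset X_I$ and $|X_I|\le(k+1)D\le D^2/2$, so $R\cap X_I=I$ with probability at least $D^{-2k}/2$. When this happens, the independence of $I$ gives $I\subset B'$, and hence
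\begin{equation}\label{eq:trace}
N(a_I)\cap B'=I.
\end{equation}

Fix an outcome in which \eqref{eq:trace} holds for at least $|\II|/(2D^{2k})$ sets $I$. By \eqref{eq:trace}, the corresponding vertices $a_I$ are distinct. Since $G$ can be coloured with at most $2D$ colours, they include an independent set $A'$ with $|A'|\ge|\II|/(4D^{2k+1})$. The induced subgraph $G[A'\cup B']$ is bipartite and has $k|A'|$ edges. It is $C_4$-free, because two vertices of $A'$ have at most one common neighbour in $B'$. If $|A'|\ge|B|$, its average degree would be at least $k$. Therefore $|\II|\le4D^{2k+1}|B|$, and
\[2e(F)\le2D|B|+k^2|\II|\le(2D+D^{2k+3})|B|\le D^{4k}|B|.\qedhere\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first deduce from Lemma~\ref{lem:cover} that few vertices of low degree can have many neighbours in a tiny set. We then use this to find weights for Lemma~\ref{lem:deletion}.

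\subsection{The lopsided case}

\begin{proposition}\label{prop:lopsided}
Let $k,D,G,A,B$ be as in Lemma~\ref{lem:cover}, let $L=D^{4k}$, and let $s\ge1$ and $j\ge0$ be integers. Suppose that each vertex of $A$ has at least $k^j$ neighbours in $B$, and that $|A|>sL^j|B|$. Then some $j$ vertices of $B$ have at least $s$ common neighbours in $A$.
\end{proposition}

\begin{proof}
We use induction on $j$. The hypotheses force $A$, and hence $B$, to be non-empty. So $|A|>s$, which settles the case $j=0$.

Let $j\ge1$, and take $F$ from Lemma~\ref{lem:cover}. For $b\in B$, let $B_b$ be the neighbourhood of $b$ in $F$. For each $a\in A$, a maximal independent set of $F[N(a)\cap B]$ has at most $k-1$ vertices, and dominates this graph. Since $|N(a)\cap B|>(k-1)k^{j-1}$, some $b\in N(a)\cap B$ satisfies $|N(a)\cap B_b|\ge k^{j-1}$. Assign $a$ to one such $b$, and let $A_b$ be the set of vertices assigned to $b$. Then
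\[\sum_{b\in B}|A_b|=|A|>sL^j|B|\ge sL^{j-1}\cdot2e(F)=sL^{j-1}\sum_{b\in B}|B_b|,\]
so $|A_b|>sL^{j-1}|B_b|$ for some $b$. By induction, some $j-1$ vertices of $B_b$ have at least $s$ common neighbours in $A_b$. As $A_b\subset N(b)$ and $b\notin B_b$, we may add $b$ to these $j-1$ vertices.
\end{proof}

\subsection{General graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is a counterexample. Replace $G$ by an induced subgraph of largest average degree, and write $V=V(G)$, $n=|G|$ and $d=d(G)\ge(80ks)^{20s}$. Every subgraph of $G$ now has average degree at most $d$. In particular, $G$ is $d$-degenerate and has minimum degree at least $d/2$. Set
\[D=2d,\qquad L=D^{4k},\qquad T=\lceil\log(4sL^s)\rceil,\qquad K=128kT.\]
Write $D=x^{10s}$, so that $x\ge(80ks)^2$. Then $T\le5ks\log D\le50ks^2x$, whence $K\le(80ks)^2x\le x^2$ and
\begin{equation}\label{eq:small}
K/D\le x^{2-10s}\le x^{-8s}\le K^{-4s}.
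\end{equation}

Define nested sets by $V_0=V$ and
\[V_{i+1}=\big\{v\in V_i:\ |N(v)\cap V_i|+2^{-i}d_G(v)>4d\big\}.\]
Summing the left side of this inequality over $v\in V_i$ gives $4d|V_{i+1}|\le d|V_i|+2^{-i}dn$. By induction, $|V_i|\le2^{-i}n$ for all $i$. The set $A=V_0\setminus V_1$ consists of the vertices of degree at most $D$, and $|A|\ge n/2$.

Let $A^*$ be the set of vertices in $A$ with at least $k^s$ neighbours in $V_T$. Since $G$ is $K_{s,s}$-free, Proposition~\ref{prop:lopsided}, applied to $A^*$ and $V_T$ with $j=s$, gives
\[|A^*|\le sL^s|V_T|\le n/4.\]
Each of the at least $n/4$ vertices of $A\setminus A^*$ has at least $d/2-k^s\ge d/4$ neighbours outside $V_T$. Hence, for some $0\le i<T$, the set $B=V_i\setminus V_{i+1}$ satisfies
\[e(A,B)\ge\frac{nd}{16T}.\]
(We allow $i=0$, in which case $B=A$.)

Let $p=K/(4d)$, and give $G$ the weights
\[w=p\,(\mathbf 1_B+2^{-i}\mathbf 1_A).\]
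We check the hypotheses of Lemma~\ref{lem:deletion}. Every weight is at most $2p=K/D$, which is at most $K^{-4s}$ by \eqref{eq:small}. If $v\in A$, then $w(N(v))\le2pD=K$. If $v\in B$, then $v\in V_i\setminus V_{i+1}$, so
\[w(N(v))\le p\big(|N(v)\cap V_i|+2^{-i}d_G(v)\big)\le4dp=K.\]
Finally, $0<w(V)\le2^{1-i}pn$. Since $pd=32kT$, we get
\[e_w(V,V)\ge2^{1-i}p^2e(A,B)\ge\frac{pd}{16T}\cdot2^{1-i}pn\ge2k\,w(V).\]
By Lemma~\ref{lem:deletion}, $G$ has an induced $C_4$-free subgraph of average degree at least $k$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\begin{itemize}
\item Theorem~\ref{thm:main} gives $f_{\Ind}(s,k)\le k^{O(s)}$ whenever $s$ is at most a fixed power of $k$. It is natural to ask whether this holds for all $s,k\ge2$. In our proof, the extra factor $s^{O(s)}$ comes only from the number $T$ of layers.

\item The argument does not recover the bounds of~\cite{GH,HMST1}, which are polynomial in $s$ for fixed $k$. Both Lemma~\ref{lem:deletion} and Proposition~\ref{prop:lopsided} need degrees exponential in $s$. It would be interesting to have an equally short proof in that range.
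\end{itemize}

\end{document}
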